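\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\vv}{{\bm v}}
\newcommand{\tv}{\widetilde{\bm v}}
\newcommand{\hv}{\widehat{\bm v}}
\newcommand{\hz}{\widehat z}
\newcommand{\hu}{\widehat u}
\newcommand{\FF}{{\bm F}}
\newcommand{\uF}{\underline{\bm F}}
\newcommand{\ur}{\underline{\varrho}}
\newcommand{\Ss}{{\bm S}}
\newcommand{\Aa}{{\bm A}}
\newcommand{\DD}{{\bm D}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\ee}{{\bm e}}
\newcommand{\ff}{{\bm f}}
\newcommand{\bg}{{\bm g}}
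\newcommand{\nn}{{\bm n}}
\newcommand{\xx}{{\bm x}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\Si}{\varSigma}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tdot}{\mathbin{\vdots}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[2]{\medskip\noindent{\it Step #1: #2.}}

\begin{document}

\noindent{\LARGE\bf Eulerian thermo-visco-elastodynamics:\\[.3em]
existence of weak solutions\\[.3em]by time stepping along the flow}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Roub\'\i\v cek's existence theorem for heat-conducting
Kelvin--Voigt solids with second-grade viscosity at finite strains. It uses one
approximation parameter and one limit passage. In each time step the state is moved
by the exact flow of the unknown velocity, and the elastic stress is integrated along
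this flow. The scheme then inherits the energy estimates, with no convexity of the
stored energy, and keeps the temperature non-negative. Several hypotheses, among them
monotonicity of the viscous stress, turn out to be superfluous. The original statement
needs some corrections, which are spelled out. In particular, its range of exponents
for the time derivative of the density is replaced by the sharp one.

\medskip\noindent{\bf Mathematics Subject Classification.} 35Q74, 35Q79, 74A30, 74F05, 74H20.

\medskip\noindent{\bf Keywords.} Kelvin--Voigt rheology, large strains, multipolar
viscosity, thermal coupling, method of characteristics, weak solutions.
\end{abstract}

\section{Introduction}

Global weak solutions in finite-strain viscoelastodynamics are a long-standing
problem \cite{Ball}. The available theories with frame-indifferent stresses add a
higher gradient to the model. In the Lagrangian description it enters the stored
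energy, and thermal coupling has been treated without inertia in \cite{MR} and with
inertia in \cite{ABFS}. In the Eulerian description it enters the viscosity, as in
multipolar fluids \cite{NNS}, and makes the velocity Lipschitz continuous in space.

For the thermally coupled Eulerian model, Roub\'\i\v cek \cite[Theorem~3.2]{R} proved
the existence of weak solutions that have non-negative temperature and satisfy the
energy balances. His is the only proof of this theorem known to us. It nests a cut-off
in the deformation gradient, a regularization of the heat sources, and a Galerkin
approximation. Two limit passages and a continuation argument remove them. The
underlying transport lemma has a parabolic regularization and a Galerkin approximation
of its own. Backward Euler schemes for related Eulerian models were studied later. They
concern the isothermal case with a convex or (generalized) polyconvex stored energy and
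additional regularizations \cite{R2}, and a linearized thermal model with a convex
mechanical energy \cite{R3}.

We replace the whole construction of \cite{R} by one time-stepping scheme. Its main
features are:
\begin{itemize}
\item[---] {\it Transport is exact.} The density and the deformation gradient are
given by explicit formulas in terms of the flow.
\item[---] {\it The elastic stress is integrated along the flow of the unknown
velocity.} Its work in one step equals the increment of the stored energy, convex or
not. It depends compactly on the velocity, so it does not obstruct solvability.
\item[---] {\it Velocity and temperature are computed together.} The adiabatic terms
cancel exactly, and the estimates are global in time from the start. No cut-off in the
deformation gradient is needed.
\item[---] {\it The heat equation is tested by functions of the thermal energy per
unit mass.} Since the flow preserves mass, no convective terms appear. One inequality
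controls both the temperature gradient and the boundary heat flux.
\end{itemize}

Many ingredients are borrowed. The model, the order of the energy estimates, the
truncation of heat sources and the sign test for the temperature come from \cite{R}.
Differencing along characteristics goes back to \cite{DR,P}, and flow maps were used in
this way for existence proofs in \cite{BKS}. Stresses whose discrete work is exact are
familiar from energy-conserving integrators \cite{G}. The gradient estimate is that of
Boccardo and Gallou\"et \cite{BG}, with the test function used in \cite{FM,R}. The
treatment of the boundary flux follows the $L^1$-theory of absorption terms \cite{BS}.
Our contribution is the scheme that combines these ideas, and the resulting proof.

The theorem of \cite{R} cannot be proved literally as printed.
Remark~\ref{rem} lists every point in which our statement differs from it.

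\begin{center}\small
\fbox{\begin{tabular}{ll}
$\varrho$ mass density, $\vv$ velocity & $\varphi$, $\gamma$ stored and thermal part of the free energy\\
$\FF$ deformation gradient, $\Phi$ flow & $\Ss$, $\Aa$, $\DD$ elastic, thermal and viscous stress\\
$\ee(\vv)=\frac12(\nabla\vv+\nabla\vv^\top)$ & $\HH$ hyperstress, $\xi$ dissipation rate\\
$\theta$ temperature, $\kappa$ conductivity & $w$, $z=w/\varrho$ thermal energy per volume and per mass\\
$\bg$ gravity, $\ff$ traction, $h$ heat influx & $\nu$, $\nu_\flat$ hyperviscosity and boundary viscosity
\end{tabular}}\\[.4em]
{\sl Table 1.} Notation.
\end{center}

Section~\ref{sec-model} recalls the model, and Section~\ref{sec-anal} states and proves
the theorem. Section~\ref{sec-ex} gives the examples behind the corrections. Two
elementary lemmas are proved in the Appendix.

\section{The model and its energetics}\label{sec-model}

The body fills a fixed domain $\Om\subset\R^d$ with boundary $\Ga$ and outer normal
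$\nn$. We put $I=[0,T]$, $Q=I\times\Om$ and $\Si=I\times\Ga$, and we omit the measures
in integrals when they are clear.

\subsection{Kinematics}

A velocity field tangent to $\Ga$ generates a flow of $\Om$ by
$\pt\Phi_t=\vv(t)\circ\Phi_t$, $\Phi_0={\rm id}$. The formulas
\begin{equation}\label{flow}
\varrho(t)\circ\Phi_t=\frac{\varrho_0}{\det\nabla\Phi_t},\qquad
\FF(t)\circ\Phi_t=(\nabla\Phi_t)\FF_0
\end{equation}
solve the transport equations
\begin{equation}\label{transport}
\pt\varrho+\dv(\varrho\vv)=0,\qquad \pt\FF+(\vv{\cdot}\nabla)\FF=(\nabla\vv)\FF .
\end{equation}
For every integrable $u$, a change of variables gives
\begin{equation}\label{mass}
\int_\Om\varrho(t)\,u=\int_\Om\varrho_0\,(u\circ\Phi_t).
\end{equation}

\subsection{The thermomechanical system}

The free energy per referential volume is $\varphi(\FF)+\gamma(\FF,\theta)$, where
$\gamma(\FF,0)=0$. It defines
\[
\Ss(\FF)=\frac{\varphi'(\FF)\FF^\top}{\det\FF},\qquad
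\Aa(\FF,\theta)=\frac{\gamma_\FF'(\FF,\theta)\FF^\top}{\det\FF},\qquad
\omega(\FF,\theta)=\frac{\gamma(\FF,\theta)-\theta\gamma_\theta'(\FF,\theta)}{\det\FF}.
\]
Both $\varphi$ and $\gamma$ are frame indifferent, that is, invariant under
$\FF\mapsto{\bm R}\FF$ for ${\bm R}\in{\rm SO}(d)$. Hence $\Ss$ and $\Aa$ are
symmetric. Let $\DD=\DD(\FF,\theta;\ee(\vv))$ be the symmetric viscous stress, and put
\[
\HH({\bm E})=\nu|{\bm E}|^{p-2}{\bm E},\qquad
\xi=\DD{:}\ee(\vv)+\nu|\nabla\ee(\vv)|^p,\qquad w=\omega(\FF,\theta).
\]
The system of \cite{R} consists of \eqref{transport} and
\begin{subequations}\label{system}
\begin{align}
\pt(\varrho\vv)+\dv(\varrho\vv{\otimes}\vv)&=\dv\big(\Ss+\Aa+\DD-\dv\HH(\nabla\ee(\vv))\big)+\varrho\bg,\\
\pt w+\dv\big(w\vv-\kappa(\FF,\theta)\nabla\theta\big)&=\xi+\Aa{:}\ee(\vv).
\end{align}
\end{subequations}
The initial values are $\varrho_0,\vv_0,\FF_0,\theta_0$, and
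$w_0=\omega(\FF_0,\theta_0)$. The boundary conditions are
\begin{gather*}
\vv{\cdot}\nn=0,\qquad
\big[(\Ss{+}\Aa{+}\DD{-}\dv\HH)\nn-\dv_{\rm S}(\HH\nn)\big]_{\rm T}+\nu_\flat\vv=\ff,\\
\nabla\ee(\vv){:}(\nn{\otimes}\nn)={\bm 0},\qquad
\kappa\nabla\theta{\cdot}\nn=h(\theta)+\tfrac{\nu_\flat}2|\vv|^2,
\end{gather*}
where $\dv_{\rm S}$ is the surface divergence and $[\,\cdot\,]_{\rm T}$ is the
tangential part. All but the first are encoded in the weak formulation below.

\subsection{Energetics}

By \eqref{flow}, the stored energy $\int_\Om\varphi(\FF(t))/\det\FF(t)$ equals
$\int_\Om\varphi((\nabla\Phi_t)\FF_0)/\det\FF_0$. Differentiating in time and using the
symmetry of $\Ss$, we get
\begin{equation}\label{stored}
\bigg[\int_\Om\frac{\varphi(\FF)}{\det\FF}\bigg]_0^t=\int_0^t\!\!\int_\Om\Ss(\FF){:}\ee(\vv).
\end{equation}
The mechanical and the total energy balance read
\begin{align}
\bigg[\int_\Om\frac\varrho2|\vv|^2+\frac{\varphi(\FF)}{\det\FF}\bigg]_0^t
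+\int_0^t\!\bigg(\int_\Om\xi+\int_\Ga\nu_\flat|\vv|^2\bigg)
&=\int_0^t\!\bigg(\int_\Om\big(\varrho\bg{\cdot}\vv-\Aa{:}\ee(\vv)\big)+\int_\Ga\ff{\cdot}\vv\bigg),
\label{mech}\\
\bigg[\int_\Om\frac\varrho2|\vv|^2+\frac{\varphi(\FF)}{\det\FF}+w\bigg]_0^t
+\int_0^t\!\!\int_\Ga\frac{\nu_\flat}2|\vv|^2
&=\int_0^t\!\bigg(\int_\Om\varrho\bg{\cdot}\vv+\int_\Ga\big(\ff{\cdot}\vv+h(\theta)\big)\bigg).
\label{total}
\end{align}

\section{The analysis: weak solutions}\label{sec-anal}

\subsection{Definition, assumptions and the existence theorem}

We write $\|\cdot\|_m$ for the norm of $L^m(\Om)$ and $m'=m/(m-1)$. Target spaces are
omitted, and $a^\pm=\max(\pm a,0)$. The velocity space is
\[
V=\{\vv\in W^{2,p}(\Om;\R^d):\ \vv{\cdot}\nn=0\text{ on }\Ga\}.
\]

\begin{definition}[Weak solutions, cf.\ {\cite[Definition~3.1]{R}}]\label{def}
Let $\varrho,\FF\in L^\infty(Q)$ with $\det\FF>0$, let
$\vv\in L^p(I;V)\cap L^q(I;W^{1,q}(\Om))$, and let $0\le\theta\in L^1(I;W^{1,1}(\Om))$.
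Suppose that $\Ss\in L^1(Q)$ and $\Aa,\DD\in L^{q'}(Q)$. The quadruple
$(\varrho,\vv,\FF,\theta)$ is a weak solution if \eqref{transport} holds weakly with
the initial values $\varrho_0,\FF_0$, and if
\begin{subequations}\label{weak}
\begin{align}
&\int_Q\Big((\Ss+\Aa+\DD-\varrho\vv{\otimes}\vv){:}\ee(\tv)
+\HH(\nabla\ee(\vv))\tdot\nabla\ee(\tv)-\varrho\vv{\cdot}\pt\tv\Big)\nonumber\\
&\hspace{9em}=\int_Q\varrho\bg{\cdot}\tv+\int_\Si(\ff-\nu_\flat\vv){\cdot}\tv
+\int_\Om\varrho_0\vv_0{\cdot}\tv(0),\label{weak-v}\\
&\int_Q\Big(w\,\pt\zeta+(w\vv-\kappa\nabla\theta){\cdot}\nabla\zeta+(\xi+\Aa{:}\ee(\vv))\zeta\Big)
+\int_\Si\Big(h(\theta)+\frac{\nu_\flat}2|\vv|^2\Big)\zeta+\int_\Om w_0\zeta(0)=0
\label{weak-w}
\end{align}
\end{subequations}
for all smooth $\tv$ and $\zeta$ that vanish at $t=T$, with $\tv{\cdot}\nn=0$ on $\Si$.
All integrands are required to be integrable.
\end{definition}

Let $\Om$ be smooth and bounded, $d\in\{2,3\}$, $\min(p,q)>d$ and $d<r\le p$. Let
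$\nu,\nu_\flat,\delta>0$, and let $\GL$ be the set of matrices with positive
determinant. Besides frame indifference we assume the following, where
$K\subset\GL$ is an arbitrary compact set, $\FF,\widetilde\FF\in K$, and
$\theta,\widetilde\theta\ge0$ are distinct:
\begin{subequations}\label{ass}
\begin{align}
&0\le\varphi\in C^1(\GL),\qquad \gamma,\gamma_\FF'\in C(\GL{\times}[0,\infty)),\qquad
\gamma(\cdot,0)=\omega(\cdot,0)=0,\\
&|\Aa(\FF,\theta)|\le C\Big(1+\frac{\varphi(\FF)+\theta}{\det\FF}\Big)
\quad\text{with $C$ independent of $K$},\label{ass-A}\\
&\frac{\delta}{\det\FF}\le\frac{\omega(\FF,\theta)-\omega(\FF,\widetilde\theta)}{\theta-\widetilde\theta}\le C_K,
\qquad|\omega(\FF,\theta)-\omega(\widetilde\FF,\theta)|\le C_K(1+\theta)|\FF-\widetilde\FF|,
\label{ass-om}\\
&\DD\text{ is continuous},\qquad \DD(\FF,\theta;\ee){:}\ee\ge\delta|\ee|^q,\qquad
|\DD(\FF,\theta;\ee)|\le(1+|\ee|^{q-1})/\delta,\\
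&\kappa\text{ is continuous and bounded},\qquad\inf\kappa>0,\\
&h:\Si{\times}[0,\infty)\to\R\text{ is a Carath\'eodory function},\qquad h\le h_{\max}\in L^1(\Si),\\
&h(\cdot,\cdot,0)\ge0,\qquad \sup\nolimits_{0\le\theta\le j}|h(\cdot,\cdot,\theta)|\in L^1(\Si)
\ \text{ for every }j,\label{ass-h}\\
&\bg\in L^1(I;L^\infty(\Om)),\quad \ff\in L^2(\Si),\quad \vv_0\in L^2(\Om),\quad 0\le\theta_0\in L^1(\Om),\\
&\varrho_0,\FF_0\in W^{1,r}(\Om),\qquad\min\varrho_0>0,\qquad\min\det\FF_0>0.\label{ass-0}
\end{align}
\end{subequations}
In particular, $\Aa(\FF,0)={\bm 0}$ and $\omega(\FF,\theta)\ge\delta\theta/\det\FF$. The
choice $\varrho_0=\varrho_{\rm R}/\det\FF_0$ of \cite{R}, with a positive
$\varrho_{\rm R}\in W^{1,r}(\Om)$ bounded away from zero, satisfies \eqref{ass-0}.

\begin{theorem}[Existence and regularity]\label{thm}
Under these assumptions:
\begin{itemize}
\item[\rm(i)] There is a weak solution with $\min\varrho>0$, $\min\det\FF>0$,
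$\theta\ge0$, and
\begin{gather*}
\varrho,\FF\in L^\infty(I;W^{1,r}(\Om))\cap W^{1,p}(I;L^r(\Om)),\qquad \vv\in C(I;L^2(\Om)),\\
\theta\in L^\infty(I;L^1(\Om))\cap L^\mu(I;W^{1,\mu}(\Om))\quad\text{for }1\le\mu<\frac{d+2}{d+1},\\
\pt\varrho\in L^s(I;L^{rs/(r+s)}(\Om))\quad\text{for }3\le s\le s_*:=p\min\Big(2,\frac{d+4}{d+2-2d/r}\Big).
\end{gather*}
\item[\rm(ii)] This solution satisfies the balances \eqref{mech} and \eqref{total} for
every $t\in I$.
\end{itemize}
\end{theorem}

\begin{remark}[{\sl Comparison with \cite[Theorem~3.2]{R}}]\label{rem}
We do not need the monotonicity of $\DD$, the bound on $\omega_{\FF\theta}''$, or the
conditions $\inf\varphi>0$, $\theta h\le C(1+\theta^2)$ and $\ff{\cdot}\nn=0$. We gain
the continuity of $\vv$ in time, and the exponent $p$ instead of $\min(p,q)$ for
$\pt\FF$. In four respects the printed statement has to be interpreted or corrected.

(a) {\it Heat capacity.} As printed, the difference quotients of $\gamma_\theta'$ are
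at most $-\delta/\det\FF$. This forces $\omega\ge\delta\theta^2/(2(\det\FF)^2)$, which
contradicts the bound $\omega_\theta'\le C_K$ that is also assumed. The accompanying
text describes the condition as a bound on the heat capacity $\omega_\theta'$ that gives
$\omega\ge\delta\theta/\det\FF$. This is how \eqref{ass-om} states it. As in the examples
of \cite{R}, $\gamma_\theta'$ need exist only for $\theta>0$.

(b) {\it Tacit hypotheses.} The conditions $\vv_0\in L^2(\Om)$ and \eqref{ass-h} are not
listed in \cite{R}. The first makes the initial energy finite. The sign of $h$ at
$\theta=0$ is used in Step~5 of the proof there, and cannot be omitted
(Example~\ref{ex-h}). No lower bound on $h$ is listed either, although $h(\theta)$ is
integrated over $\Si$. We ask for integrability only at bounded temperatures, with no
restriction on growth. This holds for every continuous $h=h(\theta)$, and for the model
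flux $f(\theta_{\rm ext})-f(\theta)$ of \cite{R} with $f(\theta_{\rm ext})\in L^1(\Si)$.

(c) {\it The exponent $r$.} Only $r>d$ is required in \cite{R}. However, the H\"older
inequality in the proof of \cite[Lemma~5.1]{R} needs $r\le p$, and that lemma fails for
$r>p$ (Example~\ref{ex-r}). For data with $r>p$, Theorem~\ref{thm} applies with $p$ in
place of $r$. We do not claim $W^{1,r}$-regularity in that case.

(d) {\it The exponent $s$.} The printed range is $3\le s<p(pd+4p-2d)/(4p-2d)$. It comes
from an interpolation in which the two weights are interchanged. For $d=2$ it is
contained in our range, because $p(3p-2)/(2p-2)\le s_*$. For $d=3$ it can exceed $s_*$,
and it always does if $p<6$. The claim is false for every $s>s_*$
(Example~\ref{ex-s}).
\end{remark}

\subsection{Standard tools}

Since $p>d$, the space $V$ is compactly embedded in $C^1(\overline\Om)$. We have
$\partial_i\partial_jv_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}$, and the
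norms of $L^2(\Om)$ and $L^2(\Ga)$ are both norms on affine maps. Hence
\begin{equation}\label{korn}
\|\vv\|_V\le C\Big(\|\nabla\ee(\vv)\|_p+\min\big(\|\vv\|_2,\|\vv\|_{L^2(\Ga)}\big)\Big).
\end{equation}
Since $p>2$, we also have
\begin{equation}\label{mono}
(\HH({\bm E})-\HH(\widetilde{\bm E}))\tdot({\bm E}-\widetilde{\bm E})\ge c|{\bm E}-\widetilde{\bm E}|^p .
\end{equation}
We use three general theorems.
\begin{itemize}
\item[(B)] Brezis \cite{B}. Let $X$ be a separable reflexive Banach space, and let
$\mathcal A:X\to X^*$ be bounded, continuous and coercive. Suppose that
$x_n\rightharpoonup x$ and $\limsup\langle\mathcal Ax_n,x_n-x\rangle\le0$ imply
$x_n\to x$. Then $\mathcal A$ is pseudomonotone and therefore surjective.
\item[(S)] Simon \cite[Theorem~5]{S}. Let $X\subset B\subset Y$ be Banach spaces, the
first embedding being compact. A bounded subset of $L^1(I;X)$ on which
$\|u(\cdot+\eps)-u\|_{L^1(0,T-\eps;Y)}\to0$ uniformly as $\eps\to0$ is relatively
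compact in $L^1(I;B)$.
\item[(GN)] Gagliardo--Nirenberg \cite{N}. Let $0\le j<k$, $j/k\le a<1$ and
$1<l,m<\infty$. If $\frac1m\ge\frac jd+a(\frac1l-\frac kd)+\frac{1-a}2$, then
$\|u\|_{W^{j,m}}\le C\|u\|_{W^{k,l}}^a\|u\|_2^{1-a}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm}}

Let $\tau=T/N$, $t_k=k\tau$ and $I_k=(t_{k-1},t_k]$. We truncate by
$[a]_\tau=a/(1+\tau|a|)$. From Step~2 on, the constants $C,c>0$ do not depend on $\tau$.

\Step{1}{the scheme and its solvability}
Extend $\omega$ to $\theta<0$ by $\omega(\FF,\theta)=\theta$. Extend $\Aa$, $\DD$,
$\kappa$ and $h$ by their values at $\theta=0$. The state at time $t_k$ consists of
$\varrho^k$ and $\FF^k$ as in \eqref{ass-0}, a velocity $\hv^k\in L^2(\Om)$, and a thermal
energy per mass $0\le\hz^k\in L^2(\Om)$. We start from
$(\varrho_0,\FF_0,\vv_0,[w_0/\varrho_0]_\tau)$.

Given the state at $t_{k-1}$, we seek $(\vv^k,\theta^k)\in V\times H^1(\Om)$. This pair
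determines the following functions on $I_k$. Put $\vv_\tau=\vv^k$,
$\theta_\tau=\theta^k$, $\ur_\tau=\varrho^{k-1}$ and $\uF_\tau=\FF^{k-1}$. Let
$\Phi^k_t$ be the flow of $\vv^k$ that starts from the identity at $t_{k-1}$. Let
$\varrho_\tau$ and $\FF_\tau$ arise from $\varrho^{k-1}$ and $\FF^{k-1}$ by this flow, as
in \eqref{flow} and Lemma~\ref{lem-flow}. Let $w_\tau$, $\kappa_\tau$, $\DD_\tau$ and
$\xi_\tau$ be $\omega$, $\kappa$, $\DD$ and $\xi$ evaluated at
$(\uF_\tau,\theta_\tau,\vv_\tau)$. Finally, put
\begin{gather*}
z_\tau=z^k=\frac{w_\tau}{\ur_\tau},\qquad
\Aa_\tau=\frac{\Aa(\uF_\tau,\theta_\tau)}{1+\tau|\Aa(\uF_\tau,\theta_\tau){:}\ee(\vv_\tau)|},\\
\sigma_\tau=[\xi_\tau]_\tau+\Aa_\tau{:}\ee(\vv_\tau),\qquad
h_\tau=[h(\theta_\tau)]_\tau,\qquad b_\tau=\frac{\nu_\flat}2\big[|\vv_\tau|^2\big]_\tau,
\end{gather*}
and collect the forces in $\GG_\tau(t)\in V^*$:
\begin{equation}\label{G}
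\langle\GG_\tau,\tv\rangle=\int_\Om\!\Big(\ur_\tau\bg{\cdot}\tv
-\big(\Ss(\FF_\tau){+}\Aa_\tau{+}\DD_\tau\big){:}\ee(\tv)
-\HH(\nabla\ee(\vv_\tau))\tdot\nabla\ee(\tv)\Big)+\int_\Ga(\ff{-}\nu_\flat\vv_\tau){\cdot}\tv .
\end{equation}
The scheme requires that, for all $(\tv,\zeta)\in V\times H^1(\Om)$,
\begin{subequations}\label{scheme}
\begin{align}
\int_\Om\varrho^{k-1}(\vv^k-\hv^{k-1}){\cdot}\tv&=\int_{I_k}\langle\GG_\tau,\tv\rangle,\label{sch-v}\\
\int_\Om\varrho^{k-1}(z^k-\hz^{k-1})\zeta&=\int_{I_k}\!\bigg(\int_\Om\big(\sigma_\tau\zeta
-\kappa_\tau\nabla\theta_\tau{\cdot}\nabla\zeta\big)+\int_\Ga(h_\tau+b_\tau)\zeta\bigg).\label{sch-z}
\end{align}
\end{subequations}
With $\Phi^k=\Phi^k_{t_k}$, the new state is
\[
\varrho^k=\varrho_\tau(t_k),\qquad\FF^k=\FF_\tau(t_k),\qquad
\hv^k=\vv^k\circ(\Phi^k)^{-1},\qquad\hz^k=z^k\circ(\Phi^k)^{-1}.
\]

To solve \eqref{scheme}, move all terms to the left and add the two equations. This
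defines an operator $\mathcal A$ on $X=V\times H^1(\Om)$. It is bounded and continuous,
by Lemma~\ref{lem-flow} for $\Ss(\FF_\tau)$ and by dominated convergence for the other
terms.

We check coercivity. By \eqref{stored} on $I_k$,
\[
\int_{I_k}\!\int_\Om\Ss(\FF_\tau){:}\ee(\vv^k)\ge-\int_\Om\frac{\varphi(\FF^{k-1})}{\det\FF^{k-1}} .
\]
The functions $\Aa_\tau{:}\ee(\vv_\tau)$, $\sigma_\tau$, $h_\tau$ and $b_\tau$ are bounded
by $C/\tau$. Moreover, $\DD_\tau{:}\ee(\vv_\tau)\ge0$ and
$w_\tau\theta_\tau\ge c\theta_\tau^2$. With \eqref{korn}, this gives
$\langle\mathcal Ax,x\rangle\ge c\|x\|_X^2-C(1+\|x\|_X)$.

Now let $x_n=(\vv_n,\theta_n)\rightharpoonup x=(\vv,\theta)$ in $X$. Then $\vv_n\to\vv$ in
$C^1(\overline\Om)$, and $\theta_n\to\theta$ in $L^2(\Om)$ and in $L^2(\Ga)$. So all terms
of $\langle\mathcal Ax_n,x_n-x\rangle$ tend to zero, except those containing $\HH$ and
$\kappa$. In these two we use \eqref{mono} and the $L^2$-convergence of
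$\kappa(\FF^{k-1},\theta_n)\nabla\theta$, and obtain
\[
\langle\mathcal Ax_n,x_n-x\rangle\ge
c\|\nabla\ee(\vv_n-\vv)\|_p^p+c\|\nabla(\theta_n-\theta)\|_2^2+o(1).
\]
Thus (B) applies, and \eqref{scheme} has a solution.

Test \eqref{sch-z} by $\zeta=\min(\theta^k,0)$. Where $\theta^k<0$ we have
$\Aa_\tau={\bm 0}$, $\sigma_\tau\ge0$ and $h_\tau\ge0$. So the right-hand side is
non-positive, while the left-hand side is at least $\|\zeta\|_2^2$. Hence $\theta^k\ge0$
and $\hz^k\ge0$, and the construction continues up to $k=N$.

\Step{2}{energy estimates}
Let $u$ stand for $\vv$ or $z$. By \eqref{mass},
$\int_\Om\varrho^k\beta(\hu^k)=\int_\Om\varrho^{k-1}\beta(u^k)$. For a convex $C^1$
function $\beta$ it follows that
\begin{equation}\label{convex}
\int_\Om\varrho^{k-1}(u^k-\hu^{k-1}){\cdot}\beta'(u^k)\ge
\int_\Om\varrho^k\beta(\hu^k)-\int_\Om\varrho^{k-1}\beta(\hu^{k-1}).
\end{equation}
Put
\[
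M^k=\int_\Om\frac{\varrho^k}2|\hv^k|^2+\frac{\varphi(\FF^k)}{\det\FF^k},\qquad
W^k=\int_\Om\varrho^k\hz^k .
\]
Test \eqref{sch-v} by $\vv^k$, use \eqref{convex} and \eqref{stored}, and sum over
$k\le n$:
\begin{equation}\label{mech-d}
M^n+\int_0^{t_n}\!\!\bigg(\int_\Om\xi_\tau+\int_\Ga\nu_\flat|\vv_\tau|^2\bigg)\le
M^0+\int_0^{t_n}\!\!\bigg(\int_\Om\big(\ur_\tau\bg{\cdot}\vv_\tau-\Aa_\tau{:}\ee(\vv_\tau)\big)
+\int_\Ga\ff{\cdot}\vv_\tau\bigg).
\end{equation}
Add \eqref{sch-z} with $\zeta=1$, summed over $k\le n$. The terms with $\Aa_\tau$
cancel, and $[\xi_\tau]_\tau\le\xi_\tau$. Therefore
\[
M^n+W^n+\frac{\nu_\flat}2\int_0^{t_n}\!\!\int_\Ga|\vv_\tau|^2\le
C+\int_0^{t_n}\!\!\bigg(\int_\Om\ur_\tau\bg{\cdot}\vv_\tau+\int_\Ga\ff{\cdot}\vv_\tau\bigg).
\]
Mass is conserved, so
$|\int_\Om\ur_\tau\bg{\cdot}\vv_\tau|\le\|\bg\|_\infty(2\|\varrho_0\|_1M^k)^{1/2}$ on
$I_k$. For $E=\max_k(M^k+W^k)$, Young's inequality now gives
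$E+\|\vv_\tau\|_{L^2(\Si)}^2\le C(1+\sqrt E)$. Hence both terms on the left are bounded.

On $I_k$ we have $\int_\Om w_\tau=W^k$. So \eqref{ass-A} and \eqref{ass-om} give
$\|\Aa_\tau\|_1\le C(1+M^{k-1}+W^k)\le C$. Returning to \eqref{mech-d} and using
\eqref{korn} with the boundary norm, we find
\[
\int_Q\xi_\tau\le C+C\int_I\|\vv_\tau\|_V\le C+C\int_I\|\nabla\ee(\vv_\tau)\|_p .
\]
The last term is absorbed by $\nu\int_Q|\nabla\ee(\vv_\tau)|^p$. Thus $\xi_\tau$ is
bounded in $L^1(Q)$, and $\vv_\tau$ is bounded in $L^1(I;V)$.

By Lemma~\ref{lem-flow} on the whole of $I$, the values of $\FF_\tau$ lie in a fixed
compact set $K\subset\GL$, and $c\le\varrho_\tau\le C$. Consequently
\begin{equation}\label{equiv}
c\theta_\tau\le z_\tau\le C\theta_\tau,\qquad|\Aa_\tau|\le C(1+\theta_\tau).
\end{equation}
The same lemma, \eqref{korn} and \eqref{transport} give uniform bounds for
\begin{equation}\label{bounds}
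\begin{gathered}
\vv_\tau\text{ in }L^\infty(I;L^2)\cap L^p(I;V),\qquad\ee(\vv_\tau)\text{ in }L^q(Q),\qquad
\theta_\tau\text{ in }L^\infty(I;L^1),\\
\varrho_\tau,\FF_\tau\text{ in }L^\infty(I;W^{1,r})\cap W^{1,p}(I;L^r),\qquad
\sigma_\tau\text{ in }L^1(Q),\qquad\GG_\tau\text{ in }L^1(I;V^*).
\end{gathered}
\end{equation}

\Step{3}{the temperature gradient}
In this step we drop the index $\tau$. The function
$\Lambda=|\nabla\uF|+|\nabla\ur|$ is bounded in $L^\infty(I;L^r)$. Apply \eqref{ass-om} to
the difference quotients of $z=\omega(\uF,\theta)/\ur$ along lines parallel to the axes.
This gives
\[
\partial_iz=a_i\,\partial_i\theta+O\big((1+z)\Lambda\big)\quad\text{with }c\le a_i\le C .
\]
Since $r>d$, we have $(1+\theta^k)\Lambda\in L^2(\Om)$, so $z^k\in H^1(\Om)$. Moreover,
\begin{equation}\label{chain}
\kappa\nabla\theta{\cdot}\nabla z\ge c|\nabla z|^2-C(1+z)^2\Lambda^2,\qquad
|\nabla\theta|+|\nabla w|\le C\big(|\nabla z|+(1+z)\Lambda\big).
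\end{equation}
Let $\beta$ be convex on $[0,\infty)$ with $\beta(0)=0$ and $0\le\beta'\le1$, and let
$\beta'$ be Lipschitz and piecewise $C^1$. Test \eqref{sch-z} by $\beta'(z^k)$. By
\eqref{convex} and \eqref{chain}, with $C$ independent of $\beta$,
\begin{multline}\label{key}
\sup_t\int_\Om\ur\,\beta(z)+\int_Q\beta''(z)|\nabla z|^2+\int_\Si h_\tau^-\beta'(z)\\
\le C\bigg(\int_\Om\varrho_0\beta\Big(\frac{w_0}{\varrho_0}\Big)
+\int_Q\Big(|\sigma|\beta'(z)+\beta''(z)(1+z)^2\Lambda^2\Big)
+\int_\Si(h_{\max}+b)\beta'(z)\bigg).
\end{multline}

Choose $\beta'(z)=1-(1+z)^{-\alpha}$ with $0<\alpha<1$, and put
$y=(1+z)^{(1-\alpha)/2}$. Then $y\ge1$ and $\|y(t)\|_2\le C$. With constants now depending
on $\alpha$, \eqref{key} gives
\[
\int_Q|\nabla y|^2\le C+C\int_Qy^2\Lambda^2 .
\]
For $\lambda=1+\frac1d-\frac1r>1$, H\"older's inequality and (GN) give
\[
\int_\Om y^2\Lambda^2\le\int_\Om y^{2\lambda}\Lambda^2
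\le\|\Lambda\|_r^2\,\|y\|_{2\lambda r/(r-2)}^{2\lambda}\le C\|y\|_{H^1}^{1+d/r}.
\]
Since $1+d/r<2$, this term can be absorbed. So $y$ is bounded in $L^2(I;H^1)$ and, by
(GN), in $L^{2+4/d}(Q)$. Also $y^\lambda\Lambda$ is bounded in $L^2(Q)$. By
\eqref{chain},
\[
|\nabla\theta|+|\nabla z|+|\nabla w|\le C\,y^{(1+\alpha)/(1-\alpha)}\big(|\nabla y|+y\Lambda\big).
\]
Apply H\"older's inequality with $\alpha$ small, noting that
$\frac12+\frac1{2+4/d}=\frac{d+1}{d+2}$. We conclude that
\begin{equation}\label{grad}
\theta,z,w\text{ are bounded in }L^\mu(I;W^{1,\mu})\cap L^m(Q)
\quad\text{for }\mu<\frac{d+2}{d+1},\ \ m<1+\frac2d .
\end{equation}
Taking $\alpha$ so small that $1+\eta:=\lambda(1-\alpha)>1$, we also have
\begin{equation}\label{higher}
\int_Q(1+z)^{1+\eta}\Lambda^2\le C .
\end{equation}

\Step{4}{compactness and the convective terms}
From now on $\tau\to0$ along a subsequence. By \eqref{bounds} and the Arzel\`a--Ascoli
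theorem, $\varrho_\tau,\ur_\tau\to\varrho$ and $\FF_\tau,\uF_\tau\to\FF$ uniformly on $Q$.

Let $u$ again stand for $\vv$ or $z$, and let $\zeta\in W_0^{2,p}(\Om)$ be vector or
scalar valued accordingly. By \eqref{mass},
\[
\int_\Om(\varrho^ku^{k+1}-\varrho^{k-1}u^k){\cdot}\zeta
=\int_\Om\varrho^k(u^{k+1}-\hu^k){\cdot}\zeta
+\int_\Om\varrho^{k-1}u^k{\cdot}(\zeta\circ\Phi^k-\zeta).
\]
The first term on the right is given by \eqref{scheme}. The second is at most
$C\tau\|\vv^k\|_\infty\|\nabla\zeta\|_\infty$. By \eqref{bounds} and \eqref{grad}, the
variation in time of $\ur_\tau u_\tau$ in $W_0^{2,p}(\Om)^*$ is therefore bounded. The
functions $\ur_\tau u_\tau$ are also bounded in $L^1(I;W^{1,1})$. So (S) gives
$\vv_\tau\to\vv$ and $w_\tau\to w$ in $L^1(Q)$.

Define $\theta\ge0$ by $\omega(\FF,\theta)=w$. By \eqref{ass-om},
\[
|\theta_\tau-\theta|\le C|w_\tau-w|+C(1+\theta)|\uF_\tau-\FF|,
\]
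so $\theta_\tau\to\theta$ in $L^1(Q)$. The embedding $V\subset C^1(\overline\Om)$ is
compact, and so is the trace map $W^{1,\mu}(\Om)\to L^1(\Ga)$ for $\mu>1$. Ehrling's
inequality, \eqref{bounds} and \eqref{grad} then give
\begin{equation}\label{strong}
\vv_\tau\to\vv\text{ in }L^p(I;C^1(\overline\Om)),\qquad\theta_\tau\to\theta\text{ in }L^1(\Si).
\end{equation}
We may assume that $\ee(\vv_\tau)$, $\theta_\tau$ and the trace of $\theta_\tau$ converge
almost everywhere. The limits inherit the bounds \eqref{bounds} and \eqref{grad}. They
satisfy \eqref{transport} almost everywhere with the given initial values, and they
satisfy \eqref{stored}. Moreover,
\begin{equation}\label{stress}
\Aa_\tau\to\Aa\text{ in }L^{p'}(I;L^1),\qquad
\DD_\tau\rightharpoonup\DD\text{ in }L^{q'}(Q),\qquad
\kappa_\tau\nabla\theta_\tau\rightharpoonup\kappa\nabla\theta\text{ in }L^1(Q).
\end{equation}
Indeed, $\Aa_\tau$, $\DD_\tau$ and $\kappa_\tau$ converge almost everywhere. By
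\eqref{equiv}, $\Aa_\tau$ is uniformly integrable and bounded in $L^\infty(I;L^1)$.
Further, $\DD_\tau$ is bounded in $L^{q'}(Q)$, and $\kappa_\tau$ is uniformly bounded.

Next let $\zeta\in C^1(\overline Q)$. Summation by parts and \eqref{mass} give
\begin{multline}\label{parts}
\sum_{k=1}^N\int_\Om\varrho^{k-1}(u^k-\hu^{k-1}){\cdot}\zeta(t_{k-1})
=\int_\Om\varrho^N\hu^N{\cdot}\zeta(T)-\int_\Om\varrho_0\hu^0{\cdot}\zeta(0)\\
-\sum_{k=1}^N\int_{I_k}\!\int_\Om\varrho^{k-1}u^k{\cdot}
\big(\pt\zeta+(\vv^k{\cdot}\nabla)\zeta\big)(t,\Phi_t^k(\xx))\,{\rm d}\xx\,{\rm d}t .
\end{multline}
The trajectories in one step have length at most
$\tau\|\vv^k\|_\infty\le C\tau^{1/p'}$. Replacing $\Phi^k_t(\xx)$ by $\xx$ therefore
changes the last bracket by $o(1)(1+\|\vv^k\|_V)$, uniformly in $t$, $\xx$ and $k$. Also,
$\ur_\tau u_\tau$ is bounded in $L^\infty(I;L^1)$ and converges in $L^1(Q)$. By
\eqref{strong}, the last sum in \eqref{parts} tends to
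$\int_Q\varrho u{\cdot}(\pt\zeta+(\vv{\cdot}\nabla)\zeta)$, where $\varrho z=w$.

\Step{5}{the momentum equation and the dissipation}
We may assume that $\HH(\nabla\ee(\vv_\tau))\rightharpoonup\overline\HH$ in $L^{p'}(Q)$ and
$\hv^N\rightharpoonup\vv_T$ in $L^2(\Om)$. Define $\GG$ by \eqref{G} with the limit
functions, using $\overline\HH$ as the hyperstress. For $\tv\in C^1(I;V)$, test
\eqref{sch-v} by $\tv(t_{k-1})$ and sum. By Step~4,
\begin{equation}\label{mom}
\int_\Om\varrho(T)\vv_T{\cdot}\tv(T)-\int_\Om\varrho_0\vv_0{\cdot}\tv(0)
-\int_Q\varrho\vv{\cdot}\big(\pt\tv+(\vv{\cdot}\nabla)\tv\big)=\int_I\langle\GG,\tv\rangle .
\end{equation}
We apply Lemma~\ref{lem-kin} with $G_2=-\DD$ and $G_3=\varrho\bg$. All remaining terms,
including the convective one, form $G_1$. It follows that $\vv\in C(I;L^2)$, and
\eqref{mom} shows that $\vv(0)=\vv_0$ and $\vv(T)=\vv_T$. The continuity equation gives
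$\int_\Om\varrho\vv{\cdot}(\vv{\cdot}\nabla)\vv=\frac12\int_\Om\pt\varrho\,|\vv|^2$. So the
kinetic energy $\KK=\frac12\int_\Om\varrho|\vv|^2$ satisfies
\begin{equation}\label{kin}
\KK(t)-\KK(0)=\int_0^t\langle\GG,\vv\rangle\qquad\text{for every }t\in I .
\end{equation}

On the discrete level, \eqref{sch-v} and \eqref{convex} give
\[
\frac12\int_\Om\varrho^N|\hv^N|^2-\KK(0)\le\int_I\langle\GG_\tau,\vv_\tau\rangle .
\]
By weak lower semicontinuity and \eqref{kin}, we get
$\liminf\int_I\langle\GG_\tau,\vv_\tau\rangle\ge\int_I\langle\GG,\vv\rangle$. All terms
here converge, except possibly those that make up $\xi_\tau$. Hence
\begin{equation}\label{limsup}
\limsup\int_Q\Big(\DD_\tau{:}\ee(\vv_\tau)+\nu|\nabla\ee(\vv_\tau)|^p\Big)
\le\int_Q\Big(\DD{:}\ee(\vv)+\overline\HH\tdot\nabla\ee(\vv)\Big).
\end{equation}
Fatou's lemma applies to $\DD_\tau{:}\ee(\vv_\tau)\ge0$, and leaves
\[
\limsup\int_Q\HH(\nabla\ee(\vv_\tau))\tdot\nabla\ee(\vv_\tau)\le\int_Q\overline\HH\tdot\nabla\ee(\vv).
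\]
By \eqref{mono}, $\nabla\ee(\vv_\tau)\to\nabla\ee(\vv)$ in $L^p(Q)$. Thus
$\overline\HH=\HH(\nabla\ee(\vv))$, and \eqref{mom} gives \eqref{weak-v}.

Now \eqref{limsup} and Scheff\'e's lemma give
$\DD_\tau{:}\ee(\vv_\tau)\to\DD{:}\ee(\vv)$ in $L^1(Q)$. The truncation $[\,\cdot\,]_\tau$
is $1$-Lipschitz and tends to the identity. With \eqref{strong} and \eqref{stress}, we
obtain
\begin{equation}\label{sources}
\sigma_\tau\to\xi+\Aa{:}\ee(\vv)\text{ in }L^1(Q),\qquad
b_\tau\to\frac{\nu_\flat}2|\vv|^2\text{ in }L^1(\Si).
\end{equation}

\Step{6}{the heat equation}
Only the boundary flux remains. For $j\ge1$, use \eqref{key} with
$\beta'(z)=\min((z/j-1)^+,1)$. Then $(z-2j)^+\le\beta(z)\le(z-j)^+$ and
$\beta''(z)(1+z)\le3$. Both $\beta'$ and $\beta''$ vanish for $z<j$. By \eqref{grad}, the
set $\{z_\tau>j\}$ has measure at most $C/j$, both in $Q$ and in $\Si$. By
\eqref{sources}, $\sigma_\tau$ and $b_\tau$ are uniformly integrable. By \eqref{higher},
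the term with $\Lambda$ is at most $Cj^{-\eta}$. Hence there are numbers $\eps_j\to0$,
independent of $\tau$, with
\begin{equation}\label{tail}
\sup_t\int_\Om(w_\tau-2j\ur_\tau)^++\int_{\Si\cap\{z_\tau>2j\}}h_\tau^-\le\eps_j .
\end{equation}
We have $h_\tau^+\le h_{\max}$ everywhere. On $\Si\cap\{z_\tau\le2j\}$, the function
$|h_\tau|$ has an integrable majorant, by \eqref{equiv} and \eqref{ass-h}. So $h_\tau$ is
uniformly integrable, and Vitali's theorem gives $h_\tau\to h(\theta)$ in $L^1(\Si)$.

For smooth $\zeta$ with $\zeta(T)=0$, test \eqref{sch-z} by $\zeta(t_{k-1})$ and sum. By
\eqref{parts}, \eqref{stress}, \eqref{sources} and $\varrho_0\hz^0\to w_0$ in $L^1(\Om)$,
the limit is \eqref{weak-w}.

\Step{7}{energy balances and the remaining regularity}
Adding \eqref{stored} and \eqref{kin} gives \eqref{mech} for every $t$. By \eqref{tail},
the functions $w(t)$, for $t$ outside a null set, are uniformly integrable. By
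\eqref{weak-w}, the map $t\mapsto\int_\Om w(t)\zeta$ agrees almost everywhere with a
continuous function, for each smooth $\zeta=\zeta(\xx)$. By the Dunford--Pettis theorem,
$w$ has a representative that is weakly continuous in $L^1(\Om)$, with $w(0)=w_0$. It
defines $\theta(t)$ for every $t$. Test functions depending only on time now give
\[
\bigg[\int_\Om w\bigg]_0^t=\int_0^t\!\bigg(\int_\Om\big(\xi+\Aa{:}\ee(\vv)\big)
+\int_\Ga\Big(h(\theta)+\frac{\nu_\flat}2|\vv|^2\Big)\bigg)\qquad\text{for every }t\in I .
\]
Adding \eqref{mech}, we obtain \eqref{total}.

Korn's inequality $\|\vv\|_{W^{1,q}}\le C(\|\ee(\vv)\|_q+\|\vv\|_2)$ gives
$\vv\in L^q(I;W^{1,q})$. Since $q>d$, we have $q'<1+2/d$. So $\Aa\in L^{q'}(Q)$ by
\eqref{equiv} and \eqref{grad}, and all requirements of Definition~\ref{def} are met.

Finally, let $\frac1m=\frac1r+\frac1s$. For $3\le s\le p$, the assertion on $\pt\varrho$
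follows from \eqref{bounds}. For $p<s\le s_*$, the embedding $W^{1,m}\subset L^s$ and
(GN) with $a=p/s$ give
\[
\|\pt\varrho\|_m\le\|\nabla\varrho\|_r\|\vv\|_s+C\|\nabla\vv\|_m\le C\|\vv\|_{W^{1,m}}
\le C\|\vv\|_V^{p/s}\|\vv\|_2^{1-p/s}.
\]
The condition $a\ge\frac12$ and the condition on $m$ in (GN) are exactly the two bounds
that define $s_*$. The right-hand side belongs to $L^s(I)$.\qed

\section{Examples concerning the statement}\label{sec-ex}

These examples support Remark~\ref{rem}. They are not used in the proof.

\begin{example}[{\sl The sign of the heat flux}]\label{ex-h}
Take $\bg={\bm 0}$, $\ff={\bm 0}$ and $h\equiv-1$, which the hypotheses printed in
\cite{R} allow. By \eqref{total}, the total energy decreases at least at the rate
$|\Ga|$. It is non-negative as long as $\theta\ge0$. So the theorem fails for large $T$.
\end{example}

\begin{example}[{\sl Transport for $r>p$}]\label{ex-r}
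Let $\FF_0$ be the identity matrix. Let $\vv\in V$ equal $(a(x_2),0,\dots)$ near an
interior point, where $a$ is locally in $W^{2,p}$ but not in $W^{2,r}$. Near this point
and for small $t>0$, we have $F_{12}=t\,a'(x_2)$, which is not in $W^{1,r}$. Thus the
regularity of the velocity does not propagate $W^{1,r}$-regularity for $r>p$.
\end{example}

\begin{example}[{\sl Sharpness of $s_*$}]\label{ex-s}
Take $q=p$, $\varphi=\kappa=\varrho_0=1$, $\gamma=\theta(1-\ln\theta)$ and
$\DD=|\ee|^{p-2}\ee$. Let $\FF_0$ be the identity matrix, and let $\bg$, $\ff$, $h$ and
$\theta_0$ vanish. Let $s>s_*$ and $\frac1m=\frac1r+\frac1s$. Suppose that for every
$\vv_0\in L^2(\Om)$ there is a weak solution of bounded energy with
$\pt\varrho\in L^s(I;L^m)$.

For $\zeta\in C_c^\infty(\Om)$, the continuity equation and \eqref{weak-v} with the test
field $\nabla\zeta$ give, for almost every $t$,
\[
\int_\Om\varrho\vv{\cdot}\nabla\zeta=\int_\Om\pt\varrho\,\zeta,\qquad
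\bigg|\int_\Om\big(\varrho(t)\vv(t)-\vv_0\big){\cdot}\nabla\zeta\bigg|\le Ct^{1/p}\|\nabla^3\zeta\|_p .
\]
Averaging over $t\in(0,\eps)$, we get
\[
\bigg|\int_\Om\vv_0{\cdot}\nabla\zeta\bigg|\le
C(\vv_0)\big(\eps^{-1/s}\|\zeta\|_{m'}+\eps^{1/p}\|\nabla^3\zeta\|_p\big).
\]
The uniform boundedness principle then gives one constant $C$ such that
\[
\|\nabla\zeta\|_2\le C\big(\eps^{-1/s}\|\zeta\|_{m'}+\eps^{1/p}\|\nabla^3\zeta\|_p\big)
\qquad\text{for all }\zeta\in C_c^\infty(\Om),\ 0<\eps<T .
\]
Put $\eps=n^{-a}$ and let $n\to\infty$. With a fixed bump function $\chi$ and a point
$\xx_0\in\Om$, this inequality fails
\begin{itemize}
\item[---] for $\zeta=\chi(\xx)\sin(nx_1)$, if $2p<a<s$;
\item[---] for $\zeta=\chi(n(\xx-\xx_0))$, if $p(d+4)<2(a+d)<s(d+2-2d/r)$.
\end{itemize}
Since $s>s_*$, one of these choices of $a$ is possible, which is a contradiction. So no
bound depending only on $d$, $p$ and $r$ can exceed $s_*$.
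\end{example}

\section{Appendix: the flow and the kinetic energy}

\begin{lemma}[Transport]\label{lem-flow}
Let $d<r\le p$, and assume \eqref{ass-0}. Let $\vv:I\to V$ be piecewise constant, with
$\|\vv\|_{L^1(I;V)}\le L$. Then each $\Phi_t$ is a $C^1$-diffeomorphism of
$\overline\Om$. The functions \eqref{flow} satisfy \eqref{transport} almost everywhere,
as well as \eqref{mass} and \eqref{stored}, and
\[
\|\varrho(t)\|_{W^{1,r}}+\|\FF(t)\|_{W^{1,r}}+\|1/\varrho(t)\|_\infty+\|1/\det\FF(t)\|_\infty
\le C(L,\varrho_0,\FF_0).
\]
For time-independent $\vv$, the map $\vv\mapsto\FF$ is continuous from $V$ to
$C(\overline Q)$.
\end{lemma}

\begin{proof}
Extend $\vv$, by a bounded linear operator, to a compactly supported field in
$W^{2,p}(\R^d)\subset C^1(\R^d)$. Its flow is $C^1$. The flow and its inverse depend
continuously on the field in the $C^1$-topology, which gives the last assertion. Since
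$\vv$ is tangent to $\Ga$, uniqueness for ordinary differential equations shows that
$\Ga$, and hence $\Om$, is invariant.

From $\pt\nabla\Phi_t=(\nabla\vv\circ\Phi_t)\nabla\Phi_t$ and Gronwall's inequality we get
$|\nabla\Phi_t|+|(\nabla\Phi_t)^{-1}|\le C(L)$. If $\vv$ is smooth in space, then also
\[
|\pt\nabla^2\Phi_t|\le C(L)\big(\|\nabla\vv\|_\infty|\nabla^2\Phi_t|+|\nabla^2\vv\circ\Phi_t|\big).
\]
Gronwall's inequality and a change of variables give $\|\nabla^2\Phi_t\|_p\le C(L)$. This
bound does not use tangency, so it extends to our $\vv$ by mollification on $\R^d$.

The space $W^{1,r}(\Om)$ is an algebra, contains $W^{1,p}(\Om)$, and is invariant under
bi-Lipschitz changes of variables. So the stated estimate follows from \eqref{flow}. The
right-hand sides of \eqref{flow} are Lipschitz in $t$, and
$(t,\xx)\mapsto(t,\Phi_t(\xx))$ is bi-Lipschitz. Hence the chain rule gives
\eqref{transport}, and the computations leading to \eqref{mass} and \eqref{stored} are
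justified.
\end{proof}

The next lemma is a weighted form of the usual integration-by-parts formula in time.

\begin{lemma}[Kinetic energy]\label{lem-kin}
Let $p>d\ge2$ and $1<q<\infty$. Let $\varrho\in C(\overline Q)$ be positive, with
$\pt\varrho\in L^2(Q)$. Let $\vv\in L^\infty(I;L^2)\cap L^p(I;V)$, with
$\ee(\vv)\in L^q(Q)$. Suppose that $\pt(\varrho\vv)=G$ as $V^*$-valued distributions,
where
\[
\langle G,\tv\rangle=\langle G_1,\tv\rangle+\int_\Om\big(G_2{:}\ee(\tv)+G_3{\cdot}\tv\big),\quad
G_1\in L^{p'}(I;V^*),\ \ G_2\in L^{q'}(Q),\ \ G_3\in L^1(I;L^2).
\]
Then $\vv\in C(I;L^2)$, and $\KK=\frac12\int_\Om\varrho|\vv|^2$ satisfies
\[
\KK(b)-\KK(a)=\int_a^b\Big(\langle G,\vv\rangle-\frac12\int_\Om\pt\varrho\,|\vv|^2\Big)
\qquad\text{for all }0\le a<b\le T .
\]
\end{lemma}

\begin{proof}
The momentum $\varrho\vv$ is bounded in $L^2(\Om)$ and continuous in $V^*$. So
$\varrho\vv$ and $\vv$ have representatives that are weakly continuous in $L^2(\Om)$.
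Each of the three terms of $\langle G,\vv\rangle$ pairs a function that is $L^{l'}$ in
time with one that is $L^l$ in time, where $l=p$, $q$ or $\infty$.

Fix $a\in I$. For almost every $t$ we have $\vv(t)\in V$, and thus
\[
2\KK(t)-\int_\Om\varrho(a)\vv(a){\cdot}\vv(t)=\int_a^t\langle G(t'),\vv(t)\rangle\,{\rm d}t' .
\]
Average over $t$ in an interval $J\subset I$ with endpoint $a$. By H\"older's inequality,
the averaged right-hand side is at most the sum of the three products of norms over $J$.
These tend to zero as $|J|\to0$. By weak continuity, the one-sided averages of $\KK$
therefore tend to $\KK(a)$, at every $a\in I$.

Next, for almost every $t$,
\[
2\KK(t{+}\eps)-2\KK(t)=\int_t^{t+\eps}\!\langle G(t'),\vv(t)+\vv(t{+}\eps)\rangle\,{\rm d}t'
-\int_\Om\big(\varrho(t{+}\eps)-\varrho(t)\big)\,\vv(t){\cdot}\vv(t{+}\eps).
\]
Divide by $2\eps$, integrate over $t\in(a,b-\eps)$, and let $\eps\to0$. The left-hand
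side tends to $\KK(b)-\KK(a)$ by the previous paragraph. On the right, the time averages
of $G_1$, $G_2$, $G_3$ and $\pt\varrho$ converge strongly in their spaces. The translates
of $\vv$ converge strongly for $l=p,q$ and weakly* for $l=\infty$. They also converge in
$L^4(Q)$, because $\vv\in L^\infty(I;L^2)\cap L^2(I;L^\infty)$. This proves the identity.
It makes $\KK$ continuous, and with weak continuity we get $\vv\in C(I;L^2)$.
\end{proof}

\end{document}
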